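\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{enumitem}

\newtheorem{thm}{}[section]
\newcommand{\Proof}{\noindent{\bf Proof.}\ \ }
\newcommand{\bbox}{\hfill\rule{4pt}{9pt}\bigbreak}
\newcommand{\claim}[2]{\medskip\noindent(#1) {\em #2}\par\medskip\noindent}

\title{Multibrooms and chromatic number: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Gy\'arf\'as-Sumner conjecture predicts that a graph with bounded clique number and large enough
chromatic number contains any given tree as an induced subgraph. Scott and Seymour, unifying theorems of
Kierstead and Penrice and of Kierstead and Zhu, verified this for the $(1,\ldots,1,2,\ldots,2)$-multibrooms.
These are the trees that arise from a rooted tree of height at most two when some of the edges at the root
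are subdivided once. We give a much shorter proof of their theorem. The only earlier result it uses is
R\"odl's theorem on graphs that exclude an induced tree and a complete bipartite subgraph.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. We write $\chi(G)$ and $\omega(G)$ for the chromatic number and
the clique number of $G$, and $\chi(X)$ for $\chi(G[X])$. A graph is {\em $T$-free} if none of its induced
subgraphs is isomorphic to $T$. Gy\'arf\'as~\cite{gyarfas} and Sumner~\cite{sumner} proposed the following.

\begin{thm}\label{conj}
{\bf Conjecture: } If $T$ is a tree and $\kappa$ is an integer, then the $T$-free graphs with clique number
at most $\kappa$ have bounded chromatic number.
\end{thm}

The conjecture is still open, although Bierbaumer and Buci\'c~\cite{polylog} recently obtained a bound that
is polylogarithmic in the number of vertices. It is known for paths~\cite{paths}, for subdivided
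stars~\cite{scott}, for two families of trees with two vertices of degree more than two~\cite{distant}, and
for the following trees, which are our subject.

Take a path of length $\ell\ge 1$, call one end the {\em handle}, and attach any number of new leaves to the
other end. The result is a {\em broom of length $\ell$}. Gluing brooms of lengths $\ell_1,\ldots,\ell_n$
together at their handles gives an {\em $(\ell_1,\ldots,\ell_n)$-multibroom}. Kierstead and Penrice~\cite{kp}
proved \ref{conj} when all the lengths are one, extending the triangle-free case, which is due to
Gy\'arf\'as, Szemer\'edi and Tuza~\cite{gst}. Kierstead and Zhu~\cite{kz} proved it when all the lengths are
two, and Scott and Seymour~\cite{brooms} allowed both lengths at once.

To state their theorem, fix $\delta\ge 1$. Call a broom with exactly $\delta$ attached leaves {\em short} if
it has length one, and {\em long} if it has length two. Let $T(\delta)$ be the multibroom made of $\delta$
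short brooms and $\delta$ long ones. Every $(1,\ldots,1,2,\ldots,2)$-multibroom is an induced subgraph of some
$T(\delta)$.

\begin{thm}\label{main}
For all integers $\delta\ge 1$ and $\kappa\ge 0$, there is a number $c$ such that $\chi(G)\le c$ whenever $G$
is $T(\delta)$-free and $\omega(G)\le \kappa$.
\end{thm}

As far as we know, the long argument of~\cite{brooms} has been the only proof of \ref{main}. We give a short
one, which is self-contained apart from the following theorem of R\"odl (see~\cite{rodl}; proofs can be found
in~\cite{kp,sss}). This is also used in~\cite{brooms}.

\begin{thm}\label{rodl}
For every tree $T$ and integer $a\ge 1$, there is a number $c$ such that every $T$-free graph with no
$K_{a,a}$ subgraph has chromatic number at most $c$.
\end{thm}

We keep the template method of~\cite{gst,kp,kz}, and several ideas of~\cite{brooms}: the three inductions,
matching-covered sets, templates made of the vertices that are mixed on a complete multipartite core, private
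neighbours, the nesting of one family of templates inside another, and the constant use of digraphs of bounded
outdegree. The savings come from three changes.
\begin{itemize}
\item We work with {\em forks}, which can supply either kind of broom. After section 2, every copy of
$T(\delta)$ is assembled by a single lemma, \ref{assemble}.
\item One lemma, \ref{sheaf}, which does not mention templates, finds many forks in any ordered partition. It
takes the place of three separate arguments in~\cite{brooms}, concerning edges between templates, bunches of
daisies, and strong triples.
\item We use the nesting differently. If the forks that a vertex receives from the nested families do not fit
together, then the obstruction itself gives that vertex a fork. As a result we never need to bound the number
of neighbours that a vertex has in a template (section 7 of~\cite{brooms}), or to remove the edges between
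templates.
\end{itemize}

\section{Reductions}

A broom in $G$ always means an induced subgraph. A vertex {\em touches} a set if it belongs to the set or has
a neighbour in it, and two sets {\em touch} if some vertex of one touches the other. We write $N(v)$ for the
set of neighbours of $v$, and $N[v]$ and $N^2[v]$ for the sets of vertices at distance at most one and at most
two from $v$. The next fact is standard, and holds because every subgraph has average degree at most $2d$.

\begin{thm}\label{digraph}
The vertex set of a digraph with maximum outdegree at most $d$ can be partitioned into $2d+1$ sets, none of
which contains both ends of an arc.
\end{thm}

As in~\cite{brooms}, a set $X\subseteq V(G)$ is {\em matching-covered} if each $x\in X$ has a neighbour outside
$X$ that is adjacent to no other vertex of $X$. For an integer $\tau\ge 1$, say that $G$ is {\em $\tau$-tame}
if it is $T(\delta)$-free, and all its sets $N(v)$ and all its matching-covered sets have chromatic number at
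most $\tau$. In such a graph, any $\delta\tau$ neighbours of a vertex include $\delta$ that are pairwise
nonadjacent.

\begin{thm}\label{cover}
Let $G$ be $\tau$-tame, let $B\subseteq V(G)$, and for each $b\in B$ let $g(b)\notin B$ be a neighbour of $b$.
Suppose that either every $g(b)$ has at most $d$ neighbours in $B$, or every vertex of $B$ is adjacent to
$g(b)$ for at most $d$ vertices $b\in B$. Then $\chi(B)\le (2d+1)\tau$.
\end{thm}
\Proof
For distinct $b,b'\in B$, draw an arc from $b$ to $b'$ if $b'$ is adjacent to $g(b)$. Apply \ref{digraph} to
this digraph or its reverse. Each of the $2d+1$ resulting sets is matching-covered. This proves
\ref{cover}.~\bbox

We say that $A$ {\em covers} $B$ if $A\cap B=\emptyset$ and each vertex of $B$ has a neighbour in $A$. If $A$ is
linearly ordered, the {\em parent} of $b\in B$ is its first neighbour in $A$.

\begin{thm}\label{parents}
Let $G$ be $\tau$-tame, and let $A$ be linearly ordered and cover $B$, where $\chi(B)\ge 2\delta\tau^2$. Then
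some $a\in A$ is the handle of a short broom whose other vertices all belong to $B$ and have parents no earlier
than $a$.
\end{thm}
\Proof
The vertices with a given parent can be $\tau$-coloured. Hence there exists $B'\subseteq B$ with
$\chi(B')\ge 2\delta\tau$ in which adjacent vertices have different parents. Direct each edge of $G[B']$ towards
the end with the later parent. By \ref{digraph}, some $b\in B'$ has at least $\delta\tau$ out-neighbours, and
$\delta$ of them are pairwise nonadjacent. None of these is adjacent to the parent $a$ of $b$, so with $a$ and
$b$ they form the required broom. This proves \ref{parents}.~\bbox

The next result is a case of the results of Chudnovsky, Scott and Seymour~\cite[section 3]{distant}. We include
a proof, which is a version of theirs.

\begin{thm}\label{ball}
For all $\delta,\tau\ge 1$ there exists $\tau'$ such that $\chi(N^2[v])\le \tau'$ for every vertex $v$ of every
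$\tau$-tame graph.
\end{thm}
\Proof
Since $N(v)$ is the union of $\tau$ stable sets, it is enough to bound $\chi(B)$ when
$B\subseteq V(G)\setminus N[v]$ is covered by a stable set $A\subseteq N(v)$. Order $A$ arbitrarily.

\claim{1}{If $A'\subseteq A$ covers $B'\subseteq B$ and $\chi(B')\ge 2\delta\tau^2$, then $G[\{v\}\cup A'\cup B']$
contains a short broom and a long broom, each with handle $v$.}
By \ref{cover}, some vertex of $A'$ has at least $\delta\tau$ neighbours in $B'$, and this gives the short broom.
For the long one, add $v$ to the broom provided by \ref{parents}. This proves (1).

\medskip
Let $c=2\delta\tau^2+|V(T(\delta))|\tau$, and suppose that $\chi(B)\ge 2\delta(c+\tau)$. Starting at the
beginning of $A$, cut off consecutive intervals $A_1,\ldots,A_{2\delta}$, each minimal such that the set $B_i$ of
vertices of $B$ with parent in $A_i$ satisfies $\chi(B_i)\ge c$. This is possible because minimality gives
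$\chi(B_i)\le c+\tau$. Note that $A_i$ does not touch $A_j\cup B_j$ when $i<j$.

For $i=2\delta,\ldots,1$ in turn, let $B_i'$ be the set of vertices in $B_i$ with no neighbour in any broom chosen
so far. Then $\chi(B_i')\ge 2\delta\tau^2$, so by (1) we can choose a broom with handle $v$ in
$G[\{v\}\cup A_i\cup B_i']$, short if $i\le \delta$ and long otherwise. Together these brooms induce $T(\delta)$,
a contradiction. This proves \ref{ball}.~\bbox

Let $K_b(a)$ be the complete multipartite graph with $b$ parts, each of size $a$. Given integers
$\delta,\tau,\alpha\ge 1$, define
$$k=\delta\tau,\qquad f(d)=d+2\delta\tau^2(2d+1),\qquad t=f(k),\qquad \zeta=(t+\alpha)(k+1).$$
The rest of the paper is devoted to the following statement.

\begin{thm}\label{reduced}
For all integers $\delta,\tau,\alpha,\theta\ge 1$ and $\beta\ge 2$, there exists $c$ such that $\chi(G)\le c$ for
every graph $G$ with the following properties:
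\begin{enumerate}[label={\rm(\roman*)},itemsep=0pt]
\item $G$ is $T(\delta)$-free;
\item $\chi(N^2[v])\le \tau$ for every vertex $v$;
\item $\chi(X)\le\tau$ for every matching-covered set $X$;
\item no subgraph of $G$ is isomorphic to $K_{\beta+1}(\alpha)$;
\item every $X\subseteq V(G)$ with $\chi(X)>\theta$ includes a set that induces $K_\beta(\zeta)$.
\end{enumerate}
\end{thm}

\noindent{\bf Proof of \ref{main}, assuming \ref{reduced}.}\ \
We prove \ref{conj} for all subtrees $T$ of $T(\delta)$, by induction on $|V(T)|+\kappa$. We may assume that
$|V(T)|,\kappa\ge 2$. Let $T'$ be obtained from $T$ by deleting a leaf, and let $G$ be $T$-free with
$\omega(G)\le\kappa$. Each set $N(v)$ induces a graph with clique number less than $\kappa$. Each matching-covered
set induces a $T'$-free graph, since a copy of $T'$ inside it would extend to a copy of $T$. So, inductively, $G$
is $\tau$-tame for some $\tau$ independent of $G$. By \ref{ball} we may increase $\tau$ so that (i)--(iii) hold.
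These three properties pass to induced subgraphs.

With $\delta$ and $\tau$ fixed, we now show by induction on $b\ge 2$ that, for every $a\ge 1$, the graphs that
satisfy (i)--(iii) and have no $K_b(a)$ subgraph have bounded chromatic number. Taking $b=\kappa+1$ and $a=1$ will
finish the proof. The case $b=2$ follows from \ref{rodl}. Assume the statement for $b=\beta$, and let
$\alpha\ge 1$. There exists $\theta$ such that every graph satisfying (i)--(iii) with chromatic number more than
$\theta$ has a $K_\beta(\zeta\tau)$ subgraph. Each part of this subgraph lies in the neighbourhood of a vertex, and
so includes a stable set of size $\zeta$. Thus (i)--(iii) imply (v), and \ref{reduced} gives the statement for
$b=\beta+1$ and $a=\alpha$. This proves \ref{main}.~\bbox

From now on, $G$ satisfies (i)--(v); in particular it is $\tau$-tame. A quantity is {\em bounded} if it is at most
some number that depends only on $\delta,\tau,\alpha,\beta,\theta$. It is {\em bounded in terms of} some further
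parameters if that number may depend on them as well.

\section{Forks}

A {\em fork} consists of a short broom in $G$, together with a set of $k$ neighbours of its handle, called the
{\em spare} vertices. Spare vertices may be adjacent to one another, and may touch the broom in any way. We call
the handle the {\em root} of the fork, and the set of its other vertices its {\em body}. A fork has at most
$k+\delta+2$ vertices, and we use the same name for a fork and its vertex set.

Suppose that $v$ is adjacent to the root of a fork $F$ and does not touch its body. Then $v$ is the handle of a
short broom, formed with the root and any $\delta$ pairwise nonadjacent spare vertices. It is also the handle of a
long broom, formed with the broom of $F$.

Two forks {\em clash} if the broom of one of them touches the body of the other. Forks that do not clash are
disjoint, and every edge between them joins two roots or two spare vertices.

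\begin{thm}\label{assemble}
Let $F_1,\ldots,F_m$ be forks whose roots are all adjacent to a vertex $v$, and suppose that $v$ touches the body
of $F_i$ for at most $d$ values of $i$. Suppose also that there is a digraph on $\{1,\ldots,m\}$ with maximum
outdegree at most $d$, in which distinct $i,j$ are joined by an arc (in some direction) whenever $F_i,F_j$ clash.
Then $m<f(d)$.
\end{thm}
\Proof
Suppose that $m\ge f(d)$. By \ref{digraph} we can select $2\delta\tau^2$ of the forks, no two clashing, whose bodies
are not touched by $v$. Take a $\tau$-colouring of $G[N^2[v]]$. Each selected fork has $\delta$ spare vertices of one
colour; record this colour and the colour of the root. Some $2\delta$ of the forks have the same record. Take a short
broom with handle $v$ from $\delta$ of them, using the $\delta$ spare vertices of the recorded colour, and a long
broom with handle $v$ from each of the others. These brooms induce $T(\delta)$, contrary to (i). This proves
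\ref{assemble}.~\bbox

Let $X_1,\ldots,X_n$ be disjoint subsets of $V(G)$, with union $X$. A {\em sheaf} for this sequence, {\em based at
$X_i$}, is a set of forks with roots in $X_i$ and bodies in $X_{i+1}\cup\cdots\cup X_n$, such that no $X_j$ intersects
the bodies of two of them. We need two facts about sheaves.

\begin{thm}\label{fewforks}
Suppose that every vertex of $X$ touches at most $r$ of $X_1,\ldots,X_n$, and let $\mathcal F$ be a sheaf. If a vertex
$v$ belongs to $X$, or touches the body of no member of $\mathcal F$, then $v$ touches at most $r+f((\delta+2)r)$
members of $\mathcal F$.
\end{thm}
\Proof
Every vertex of $X\cup\{v\}$ touches at most $r$ of the bodies. In particular each broom touches at most $(\delta+2)r$
bodies, so by \ref{assemble}, $v$ is adjacent to the roots of fewer than $f((\delta+2)r)$ members. If $v$ touches any
other member, then it touches the body of that member. This proves \ref{fewforks}.~\bbox

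\begin{thm}\label{sheaf}
Suppose that $\chi(X_i)\le q$ for each $i$, and that every sheaf has at most $m$ members. Then $\chi(X)$ is bounded in
terms of $q$ and $m$.
\end{thm}
\Proof
At the cost of a factor $q$, we may assume that each $X_i$ is stable. For each $i$ choose a maximal sheaf based at $X_i$,
and draw an arc from $i$ to $j$ if $X_j$ intersects one of its bodies. This digraph has maximum outdegree at most
$m(k+\delta+1)$. By \ref{digraph}, it suffices to bound $\chi(W)$ where $W=\bigcup_{i\in I}X_i$ and no arc has both ends
in $I$. Say that a vertex of $X_j$ is {\em above} a vertex of $X_i$ if $j>i$. By the maximality of the sheaves, no fork
in $G[W]$ has its whole body above its root.

Let $W'$ be the set of vertices in $W$ that have at least $k$ neighbours in $W$ above them. By \ref{digraph},
$\chi(W\setminus W')\le 2k$. List the vertices of $W'$ with those of $X_1$ first, then those of $X_2$, and so on. Go
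through the list, putting a vertex into a set $A$ if it has no neighbour already in $A$. Then $A$ is stable and covers
$B=W'\setminus A$, and with $A$ ordered as in the list, every vertex of $B$ is above its parent.

If $\chi(B)\ge 2\delta\tau^2$, then \ref{parents} gives a short broom in $G[W]$ with handle $a\in A$ whose other vertices
are all above $a$. Adding $k$ neighbours of $a$ in $W$ above $a$ gives a fork with its whole body above its root, which
is impossible. Hence $\chi(W)\le 2k+1+2\delta\tau^2$. This proves \ref{sheaf}.~\bbox

\section{Templates}

A {\em core} is a set $Y$ that induces $K_\beta(\zeta)$, and its {\em parts} are the parts of this graph. A vertex is
\begin{itemize}[itemsep=0pt]
\item {\em sparse} to $Y$ if it has fewer than $k$ neighbours in each part;
\item {\em dense} to $Y$ if it has fewer than $k$ non-neighbours in each part; and
\item {\em mixed} on $Y$ if it has at least $k$ neighbours in one part and at least $k$ non-neighbours in another.
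\end{itemize}
(A vertex does not count as its own non-neighbour.) The vertices of $Y$ are mixed on $Y$, and no mixed vertex is sparse
or dense.

\begin{thm}\label{core}
Let $Y$ be a core.
\begin{enumerate}[label={\rm(\alph*)},itemsep=0pt]
\item Every vertex is sparse to $Y$, dense to $Y$, or mixed on $Y$; and fewer than $\alpha$ are dense.
\item Every vertex that is mixed on $Y$ is the root of a fork with body in $Y$.
\item If $w\in Y$, and $S$ is a set of at most $t$ vertices sparse to $Y$, then $w$ is the root of a fork whose body lies
in $Y$ and does not touch $S$.
\end{enumerate}
\end{thm}
\Proof
Suppose that $v$ is not mixed and has at least $k$ neighbours in some part $P$. Then it has fewer than $k$ non-neighbours
in every other part. Since $\zeta\ge 2k$, it has at least $k$ neighbours in such a part, and hence fewer than $k$
non-neighbours in $P$ too. So $v$ is dense. Any $\alpha$ dense vertices would have at least $\zeta-\alpha k\ge\alpha$
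common neighbours in each part, contrary to (iv). This proves (a).

For (b), take $k$ neighbours in one part as the spare vertices, and form the broom from the root, one of these
neighbours, and $\delta$ non-neighbours in another part. For (c), each part has at least $\zeta-tk\ge k+1$ vertices that
do not touch $S$, and we make the same construction using only those. This proves \ref{core}.~\bbox

A {\em template} is a set $H$ with a specified core $Y\subseteq H$ on which all vertices of $H$ are mixed. Every vertex of
$H$ has a neighbour in $Y$, so by (ii) the vertices that touch $H$ form a set of chromatic number at most $\beta\zeta\tau$.
Let $s=f(0)+f((\delta+2)f(0))$. A {\em layer} consists of disjoint templates $H_1,\ldots,H_n$, with cores $Y_1,\ldots,Y_n$,
and a set $U$ covered by $H_1\cup\cdots\cup H_n$, such that
\begin{itemize}[itemsep=0pt]
\item every vertex of $H_1\cup\cdots\cup H_n\cup U$ touches at most $s$ of the templates;
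\item every vertex of $U$ is sparse to every $Y_i$; and
\item either $H_i=Y_i$ for all $i$, or $U$ touches none of the sets $Y_i$.
\end{itemize}
Applying \ref{core}(c) in the first case of the last bullet, and \ref{core}(b) in the second, we obtain:

\begin{thm}\label{avoid}
In a layer, let $w\in H_i$, and let $S\subseteq U$ with $|S|\le t$. Then $w$ is the root of a fork whose body lies in $Y_i$
and does not touch $S$.
\end{thm}

\begin{thm}\label{layer}
There is a bounded number $c$ such that for every $W\subseteq V(G)$ there is a layer $H_1,\ldots,H_n,U$, with all these sets
included in $W$, such that $\chi(W)\le c(\chi(U)+1)$.
\end{thm}
\Proof
Choose a maximal sequence of cores $Y_1,\ldots,Y_n\subseteq W$ such that $Y_j$ does not touch $M_i$ when $i<j$, where $M_i$
is the set of vertices of $W$ that are mixed on $Y_i$. No two of these cores touch. The templates $M_i$ are disjoint, since
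each vertex of $M_j$ touches $Y_j$. By maximality and (v), the vertices of $W$ that touch no $M_i$ form a set of chromatic
number at most $\theta$. Partition the rest of $W$ into sets $V_1,\ldots,V_n$, so that $M_i\subseteq V_i$ and every vertex of
$V_i$ touches $M_i$.

For distinct $i,j$, draw an arc from $i$ to $j$ if some vertex of $V_j$ is dense to $Y_i$. The outdegrees are less than
$\alpha$, by \ref{core}(a). By \ref{digraph} there is a set $I$ of indices, containing no arc, such that
$V=\bigcup_{i\in I}V_i$ satisfies $\chi(W)\le \theta+2\alpha\chi(V)$. Discard the other indices, and renumber so that
$I=\{1,\ldots,n\}$. Now every vertex of $V_i$ is sparse to $Y_j$ for all $j\ne i$.

\claim{1}{Every vertex of $V$ touches at most $s$ of $M_1,\ldots,M_n$.}
Let $v\in V_i$. For each $j\ne i$ such that $v$ touches $Y_j$, \ref{core}(c) gives a fork in $Y_j$ whose root is adjacent to
$v$ and whose body is not touched by $v$. No two of these forks clash, so there are fewer than $f(0)$ of them, by
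\ref{assemble}. Thus every vertex of $V$ touches at most $f(0)$ of $Y_1,\ldots,Y_n$.

For each $j$ such that $v$ touches $M_j$ but not $Y_j$, choose a neighbour of $v$ in $M_j$. By \ref{core}(b), it is the root
of a fork with body in $Y_j$. The broom of each such fork touches at most $(\delta+2)f(0)$ of the cores, and hence at most
that many of the bodies. By \ref{assemble} there are fewer than $f((\delta+2)f(0))$ such values of $j$. This proves (1).

\claim{2}{The set $M=M_1\cup\cdots\cup M_n$ has bounded chromatic number.}
Consider a sheaf for $M_1,\ldots,M_n$, based at $M_i$. By (1) and \ref{fewforks}, each of the $\beta\zeta$ vertices of $Y_i$
touches a bounded number of its members. But every member touches $Y_i$, so the sheaf has bounded size. Since
$\chi(M_j)\le\beta\zeta\tau$ for all $j$, \ref{sheaf} applies. This proves (2).

\medskip
Let $D$ be the set of vertices in $V$ that are dense to one of $Y_1,\ldots,Y_n$. Then $D\cap M=\emptyset$. For each $b\in D$,
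choose a neighbour $g(b)$ in the core to which $b$ is dense. By (1) and \ref{core}(a), each vertex of $D$ is adjacent to $g(b)$
for at most $s\alpha$ vertices $b\in D$. So $\chi(D)$ is bounded, by \ref{cover}.

Every vertex of $V\setminus(M\cup D)$ is sparse to all the cores. Let $U'$ be the set of these vertices that touch some $Y_i$,
and let $U''$ be the set of the others. Then $Y_1,\ldots,Y_n,U'$ and $M_1,\ldots,M_n,U''$ are both layers. Since
$\chi(V)\le \chi(M)+\chi(D)+\chi(U')+\chi(U'')$, one of them is as required. This proves \ref{layer}.~\bbox

\section{Private neighbours}

The next result does the work of 6.3 and 8.2 in~\cite{brooms}. As there, private neighbours provide the short brooms at a
vertex of a core.

\begin{thm}\label{local}
Let $H_1,\ldots,H_n,U$ be a layer, and let $X\subseteq U$. Suppose that for every $v\in X$, the set $N[v]\cap X$ touches at most
$r$ of $H_1,\ldots,H_n$. Then $\chi(X)$ is bounded in terms of $r$.
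\end{thm}
\Proof
Let $H=H_1\cup\cdots\cup H_n$. Choose $A\subseteq H$ to maximize $|X'|-k|A|$, where $X'$ is the set of vertices of $X$ with a
neighbour in $A$. Adding a vertex to $A$ does not increase this quantity, so each vertex of $H$ has at most $k$ neighbours in
$X\setminus X'$. Thus $\chi(X\setminus X')$ is bounded, by \ref{cover}. Deleting a vertex from $A$ does not increase it either,
so each $h\in A$ has at least $k$ {\em private} neighbours: neighbours in $X'$ that are adjacent to no other vertex of $A$.

Let $A_i=A\cap H_i$, and let $X_i$ be the set of vertices of $X'$ that have a neighbour in $A_i$ and none in
$A_1\cup\cdots\cup A_{i-1}$. These sets partition $X'$, and each has chromatic number at most $\beta\zeta\tau$. By hypothesis,
every vertex of $X'$ touches at most $r$ of them. Let $\mathcal F$ be a sheaf for $X_1,\ldots,X_n$, based at $X_i$. By
\ref{sheaf}, it suffices to bound $|\mathcal F|$ in terms of $r$.

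No vertex of $A_i$ touches the body of a member of $\mathcal F$. So by \ref{fewforks}, every vertex of $X'\cup A_i$ touches at
most $\ell=r+f((\delta+2)r)$ members. For each $F\in\mathcal F$, choose $h_F\in A_i$ adjacent to its root. No vertex is chosen
more than $\ell$ times, so there exists $\mathcal F'\subseteq\mathcal F$ with $|\mathcal F|\le \ell|\mathcal F'|$ such that the
vertices $h_F\;(F\in \mathcal F')$ are distinct. If $H_i$ equals its core $Y_i$, then $|\mathcal F'|\le\beta\zeta$ and we are
done. We may therefore assume that $Y_i$ does not touch $U$.

For each $F\in\mathcal F'$, the vertex $h_F$ is the handle of a short broom with all its other vertices in $F$. Add $k$ private
neighbours of $h_F$ as spare vertices, forming a fork $F^+$ with root $h_F$ and body in $X'$. For distinct
$E,F\in\mathcal F'$, draw an arc from $E$ to $F$ if $E^+$ touches $F$. The outdegrees are at most $d=(k+\delta+2)\ell$.

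Suppose that the broom of $E^+$ touches the body of $F^+$, where $E\ne F$. If it touches $F$, there is an arc from $E$ to $F$.
Otherwise it touches a spare vertex $z$ of $F^+$. Now $h_E$ does not touch $z$, because $z$ is a private neighbour of $h_F$. So
$z$ touches $E$, and there is an arc from $F$ to $E$. Thus every clash is accounted for by an arc.

No vertex of $Y_i$ touches any of the new bodies. By \ref{assemble}, each vertex of $Y_i$ is adjacent to fewer than $f(d)$ of the
vertices $h_F\;(F\in\mathcal F')$. All these vertices have neighbours in $Y_i$, so $|\mathcal F'|\le \beta\zeta f(d)$. This proves
\ref{local}.~\bbox

\section{Nested layers}

We now build $t$ layers, each inside the set $U$ of the one before. A vertex $x$ that survives to the end receives a fork from
every layer. By \ref{assemble} these forks must clash, and this forces $x$ to have many neighbours in later templates that are tied
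to one of its earlier templates. We use those neighbours as the spare vertices of a fork with root $x$, and so verify the
hypothesis of \ref{local}.

\bigskip
\noindent{\bf Proof of \ref{reduced}.}\ \
Let $U_0=V(G)$. For $j=1,\ldots,t$, apply \ref{layer} with $W=U_{j-1}$. We call the resulting layer the {\em $j$th layer}, its
templates the {\em $j$-templates}, and its covered set $U_j$. It is enough to show that $\chi(U_t)$ is bounded.

For a $j$-template $H$, let $K(H)$ be the union of all $j'$-templates with $j'>j$ whose cores touch $H$. Thus $K(H)\subseteq U_j$.
Let $Z_j$ be the set of all $x\in U_t$ such that, for every $j$-template $H$ touched by $x$, there are at least $k$ neighbours of
$x$ in $K(H)$.

\claim{1}{$U_t=Z_1\cup\cdots\cup Z_t$.}
Suppose that $x\in U_t$ belongs to none of these sets. For each $j$, choose a $j$-template $H^j$, with core $Y^j$, such that $x$
has a neighbour $w_j\in H^j$ and has fewer than $k$ neighbours in $K(H^j)$. The vertices $w_1,\ldots,w_t$ are distinct, and
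$S_j=\{x,w_{j+1},\ldots,w_t\}$ is a subset of $U_j$. By \ref{avoid}, $w_j$ is the root of a fork $F_j$ whose body lies in $Y^j$
and does not touch $S_j$.

Suppose that $F_j$ and $F_{j'}$ clash, where $j<j'$. Since $w_{j'}$ does not touch the body of $F_j$, it follows that $Y^{j'}$
touches $H^j$, and so $w_{j'}\in K(H^j)$. For each $j$, this happens for fewer than $k$ values of $j'>j$. Hence $t<f(k)$ by
\ref{assemble}, a contradiction. This proves (1).

\claim{2}{For each $j$, every vertex of $U_t$ touches $K(H)$ for at most $ts^2\beta\zeta$ of the $j$-templates $H$.}
Such a vertex touches at most $ts$ templates of the layers after the $j$th. The core of each of them consists of $\beta\zeta$
vertices of $U_j$, and so touches at most $s\beta\zeta$ of the $j$-templates. This proves (2).

\claim{3}{For each $j$ and each $v\in Z_j$, the set $N[v]\cap Z_j$ touches a bounded number of $j$-templates.}
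Let $\mathcal H$ be the set of $j$-templates $H$ such that $N[v]\cap Z_j$ touches $H$, but $v$ does not touch $H\cup K(H)$. By (2)
and the definition of a layer, it suffices to bound $|\mathcal H|$. For each $H\in\mathcal H$, choose $x_H\in Z_j$ adjacent to $v$
and with a neighbour in $H$. Applying \ref{avoid} to this neighbour with $S=\{x_H\}$, we see that $x_H$ is the handle of a short
broom whose other vertices lie in $H$. Add $k$ neighbours of $x_H$ in $K(H)$ as spare vertices. This gives a fork $F_H$ with root
$x_H$ and body in $H\cup K(H)$, and $v$ does not touch its body.

For distinct $H,H'\in\mathcal H$, draw an arc from $H$ to $H'$ if $F_H$ touches $H'$ or $x_H$ touches $K(H')$. Each vertex of $F_H$
lies in $H\cup U_j$, and so touches at most $s$ of the $j$-templates. Together with (2), this shows that the outdegrees are bounded.

Suppose that the broom of $F_H$ touches the body of $F_{H'}$, and there is no arc from $H$ to $H'$. Then the broom does not touch
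$H'$, and $x_H$ does not touch $K(H')$. So some vertex of the broom other than $x_H$ touches a spare vertex of $F_{H'}$. The first
of these vertices lies in $H$, and so there is an arc from $H'$ to $H$. Consequently \ref{assemble} applies, and $|\mathcal H|$ is
bounded. This proves (3).

\medskip
By (3) and \ref{local}, applied to the $j$th layer, each $\chi(Z_j)$ is bounded. By (1), so is $\chi(U_t)$. This proves
\ref{reduced}, and with it \ref{main}.~\bbox

\end{document}
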